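\documentclass{amsart}
\title{Norms on graded character rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{abstract}
We show that tensor induction makes the saturated graded character ring of any finite group into a Tambara functor. We also solve a problem of Chetard by showing that this ring can tell apart groups with the same character table and power maps.
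\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a field $\bK$ of characteristic zero. Exterior powers give the representation ring $R(G)$ its $\gamma$-filtration, and the associated graded ring $R^*(G)$ is called the \emph{graded character ring}. Atiyah \cite{At61} conjectured that over $\bC$ this filtration agrees with the one coming from the skeleta of $BG$. The conjecture fails, even for $p$-groups \cite{LY92}, but $R^*(G)$ remains a natural algebraic counterpart of the even cohomology of $G$.

Group cohomology comes with three kinds of maps between subgroups: restrictions, transfers, and the multiplicative norms of Evens \cite{Ev63}. Together these form the structure axiomatized by Tambara \cite{Ta93}. Representation rings have the same three kinds of maps, with tensor induction as the norm, and one would like them to pass to graded rings. For the norm from a subgroup of index $d$, this means that filtration $n$ should be sent to filtration $nd$.

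These questions were taken up by Chetard \cite{Ch1,Ch2}. She shows that ordinary induction need not preserve the $\gamma$-filtration. She therefore closes the filtration under induction, obtaining the \emph{saturated} graded ring $\cR^*(G)$, and proves that $\cR^*$ is a Mackey functor. She constructs norms when $G$ is abelian and $\bK=\bC$, a case in which every irreducible representation is a line, and presents this as a step towards Steenrod operations. She also poses the problem of whether $\cR^*(G)$ can distinguish groups with the same character table and power maps \cite[\S 1]{Ch2}. The ring $R^*(G)$ cannot, because it depends only on the $\lambda$-ring $R(G)$.

We construct the norms for all $G$ and $\bK$, and we answer Chetard's question affirmatively. The groups used for the second result also show that, in spite of the norms, the usual Steenrod operations do not exist on these rings at odd primes.

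\subsection{Statement of results}
Write $\Gamma^n(G)$ for the $\gamma$-filtration, which we recall in Section \ref{ss:chern}.

\begin{defn}[{\cite[\S 4]{Ch2}}] \label{d:saturated}
The \emph{saturated filtration} on $R(G)$ is
\[
 F^n(G)=\sum_{H\leq G}\Ind_H^G\Gamma^n(H),
\]
and $\cR^n(G)=F^n(G)/F^{n+1}(G)$.
\end{defn}

Our first result is proved as Theorem \ref{t:norm_restated}.

\begin{theorem} \label{t:norm}
For every finite group $G$, restriction, induction and tensor induction give $\cR^*$ the structure of a $G$-Tambara functor. The norm from a subgroup $H$ of index $d$ sends $\cR^n(H)$ to $\cR^{nd}(G)$.
\end{theorem}

Along the way we see that $\cR^*(G)$ is finitely generated and that the two filtrations differ by a bounded shift (Proposition \ref{p:finite}).

For the other two results we take $\bK=\bC$. The next one is proved as Theorem \ref{t:Brauer_restated}.

\begin{theorem} \label{t:Brauer}
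For every odd prime $p$ there are $p$-groups $G_0$ and $G_1$ with the same character table and power maps such that $\cR^n(G_0)$ and $\cR^n(G_1)$ have different orders for some $1\leq n\leq 2p-2$.
\end{theorem}

The action of the reduced power $P^j$ on a Chern class $c_i$ is given by a universal polynomial $W_{i,j}(c_1,c_2,\ldots)$. Explicitly, $W_{i,j}$ expresses the monomial symmetric function with leading term $x_1^p\cdots x_j^px_{j+1}\cdots x_i$ in terms of the elementary symmetric functions. Our last result is proved as Theorem \ref{t:Steenrod_restated}.

\begin{theorem} \label{t:Steenrod}
Let $p$ be an odd prime and let $i=p^2-2p+2$. There is a $p$-group $G$ with a representation $\rho$ such that $c_i(\rho)=0$ in $R^*(G)$, while $W_{i,p}(c_1(\rho),c_2(\rho),\ldots)$ is nonzero in $\cR^*(G)\otimes\bF_p$. Hence neither $R^*(G)\otimes\bF_p$ nor $\cR^*(G)\otimes\bF_p$ has Steenrod operations that act on Chern classes by the usual formulas.
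\end{theorem}

\section{Representation rings} \label{s:reprings}

\subsection{Bundles on finite $G$-sets}
A \emph{bundle} $V$ on a finite $G$-set $X$ consists of finite dimensional $\bK$-vector spaces $V_x$ for $x\in X$, together with compatible linear maps $g\colon V_x\to V_{gx}$. Let $R(X)$ be the Grothendieck ring of bundles. An element $a\in R(X)$ has a component $a_x\in R(G_x)$ at each point, and $R(G/H)\cong R(H)$. A $G$-map $f\colon X\to Y$ gives three operations on bundles:
\[
 (f^*W)_x=W_{f(x)},\qquad (f_+V)_y=\bigoplus_{f(x)=y}V_x,\qquad (f_\otimes V)_y=\bigotimes_{f(x)=y}V_x.
\]
By \cite[Theorem 6.1]{Ta93} these extend to Grothendieck rings and make $R$ a Tambara functor. The extension of $f_\otimes$ is multiplicative, and it is a polynomial map of abelian groups.

We can do the same with finite dimensional $\bZ$-graded vector spaces, using the symmetry \emph{without} signs. This gives a Tambara functor
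\[
 X\mapsto R(X)[s^{\pm1}],
\]
where $s$ is a trivial line in degree one. It contains $R$ as its degree zero part.

\subsection{Norms and the distributive law}
Write $N_X$ for the norm along $X\to *$. We use the same symbol after restricting the action to a subgroup. These norms determine all the others, since $(f_\otimes a)_y$ is obtained by applying $N_{f^{-1}(y)}$ for the group $G_y$. Moreover, $N_X$ is the product of the norms for the orbits of $X$.

An element $b\in R(G)[s^{\pm1}]$ is determined by its character $b(g;s)$, which is a Laurent polynomial for each $g\in G$. The character of a norm is
\begin{equation} \label{e:character}
 N_X(a)(g;s)=\prod_O a_{x_O}\big(g^{|O|};s^{|O|}\big),
\end{equation}
where $O$ runs over the orbits of $\langle g\rangle$ on $X$ and $x_O\in O$; compare \cite{GI83}. For a bundle this is the usual computation of the trace of a cyclic permutation of tensor factors. It follows for $V-W$, because both sides evaluated at $V+kW$ are polynomial functions of $k\in\bZ$.

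Now let $t\colon C\to X$ be a $G$-map. The group $G$ acts by conjugation on the set-theoretic sections of $t$, and each section $\sigma\colon X\to C$ is equivariant for its stabilizer $G_\sigma$. Tambara's distributive law says that
\begin{equation} \label{e:distributive}
 N_X(t_+c)=\sum_{\sigma}\Ind_{G_\sigma}^G N_X(\sigma^*c),
\end{equation}
where $\sigma$ runs over representatives of the orbits of sections. If $t$ is the projection $X\times S\to X$ for a finite set $S$, then the sections are the functions $X\to S$, and \eqref{e:distributive} expands the norm of a sum indexed by $S$.

\subsection{Chern classes} \label{ss:chern}
For a representation $V$ of dimension $m$, put $C_i(V)=\gamma^i(V-m)$. If $g$ has eigenvalues $\xi_1,\ldots,\xi_m$ on $V$, then the character of $C_i(V)$ at $g$ is the $i$th elementary symmetric function of the $\xi_j-1$. The ideal $\Gamma^n(G)$ is additively spanned by the monomials
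\[
 C_{i_1}(V_1)\cdots C_{i_k}(V_k)
\]
whose \emph{weight} $i_1+\cdots+i_k$ is at least $n$. By the Whitney sum formula it is enough to use irreducible $V_j$. We put $R^n(G)=\Gamma^n(G)/\Gamma^{n+1}(G)$, and we write $c_i(V)$ for the class of $C_i(V)$ in either $R^i(G)$ or $\cR^i(G)$. We write $I(G)=\Gamma^1(G)=F^1(G)$ for the augmentation ideal, and we set $\Gamma^n=F^n=R$ for $n\leq0$.

Put $u=s-1$ and define
\[
 Q_V=\sum_{i=0}^m(-1)^iC_i(V)\,u^{m-i}\in R(G)[u].
\]
The character of $Q_V$ at $g$ is $\det(s-g\mid V)$. The next lemma is the $K$-theoretic form of Evens' formula for the Chern classes of an induced representation \cite{Ev65}; see also \cite{FM87}.

\begin{lemma} \label{l:charpoly}
If $V$ is a representation of $H\leq G$, then $N_{G/H}(Q_V)=Q_{\Ind_H^GV}$. In particular $N_{G/H}(u)=Q_{\bK[G/H]}$.
\end{lemma}

\begin{proof}
View $V$ as a bundle on $G/H$. If $O$ is an orbit of $\langle g\rangle$ of size $k$ and $x\in O$, then
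\[
 \det\Big(s-g\,\Big|\,\bigoplus_{y\in O}V_y\Big)=\det(s^k-g^k\mid V_x).
\]
Multiply over the orbits and apply \eqref{e:character}. The second statement is the case where $V$ is the trivial line.
\end{proof}

\section{The saturated filtration} \label{s:saturated}

\subsection{Degrees on finite $G$-sets}
The double coset formula and the projection formula show that $F^iF^j\subset F^{i+j}$, and that $F^n$ is preserved by restriction, conjugation and induction \cite[\S 4]{Ch2}. We use these facts without further comment.

\begin{defn}
A \emph{degree} on a finite $G$-set $X$ is a $G$-invariant function $\nu\colon X\to\bZ$. We put $|\nu|=\sum_{x\in X}\nu(x)$ and
\[
 F^\nu(X)=\{a\in R(X)\mid a_x\in F^{\nu(x)}(G_x)\text{ for all }x\in X\}.
\]
An integer $n$ stands for the constant degree, and $\cR^n(X)=F^n(X)/F^{n+1}(X)$.
\end{defn}

Letting the degree vary over $X$, and summing it along the fibers of a norm, is the numerical version of the bookkeeping for graded Tambara functors in \cite[\S 5]{AB18}.

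\subsection{Rees algebras}
We will use the rings
\[
 \cA(G)=\bigoplus_{n\in\bZ}\Gamma^n(G)s^n,\qquad \cB(X)=\bigoplus_{n\in\bZ}F^n(X)s^n\subset R(X)[s^{\pm1}].
\]
Their quotients by $s^{-1}$ are $R^*(G)$ and $\cR^*(X)$.

Chetard proves that $\Gamma^n$ and $F^n$ define the same topology. The following sharper statement uses integrality over Chern classes, as in Venkov's approach to finite generation in group cohomology \cite{Ve59}.

\begin{prop} \label{p:finite}
The ring $\cR^*(G)$ is a finite module over the finitely generated ring $R^*(G)$. There is a constant $c$, depending on $G$ and $\bK$, such that $F^{n+c}(G)\subset\Gamma^n(G)$ for all $n$.
\end{prop}

\begin{proof}
For $H\leq G$, the ring $\cA(H)$ is generated by $s^{-1}$ and the finitely many elements $C_i(V)s^i$ with $V$ irreducible. Such a $V$ is a summand of the restriction of a representation $W$ of $G$. Hence the monic polynomial
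\[
 \sum_i(-1)^iC_i(V)s^i\,T^{\dim V-i}\in\cA(H)[T]
\]
divides the corresponding polynomial for $W$, whose coefficients come from $\cA(G)$. The coefficients of a monic factor of a monic polynomial are integral over the coefficients of that polynomial. So $\cA(H)$ is a finite $\cA(G)$-module.

Induction is $\cA(G)$-linear, so $\cB(G/G)=\sum_H\Ind_H^G\cA(H)$ is a finite $\cA(G)$-module too. Reducing modulo $s^{-1}$ gives the first claim. For the second, let $c$ be the largest degree in a finite set of homogeneous generators.
\end{proof}

\section{Norm maps and Tambara functors} \label{s:norms}
The distributive law reduces the estimate we need to the case of a single Chern class. It does not handle that case. We will recover the norms of the individual Chern classes from Lemma \ref{l:charpoly} by long division.

\subsection{Filtered polynomials}
Filter $R(G)[u]$ by giving $u$ degree one:
\[
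 \widetilde F^k(G)=\bigoplus_{j\geq0}F^{k-j}(G)\,u^j.
\]
This filtration is multiplicative, it is preserved by induction, and $Q_V\in\widetilde F^{\dim V}(G)$.

\begin{lemma} \label{l:division}
Let $\Pi\in\widetilde F^d(G)$ be monic of degree $d\geq1$ in $u$, and let $b_0,\ldots,b_m\in R(G)$. If $\sum_ib_i\Pi^{m-i}\in\widetilde F^{md}(G)$, then $b_i\in F^{id}(G)$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $A\in\widetilde F^k$ has leading term $au^j$ with $j\geq d$. Then $au^{j-d}\in\widetilde F^{k-d}$, and $A-au^{j-d}\Pi$ is an element of $\widetilde F^k$ of smaller degree. So division of an element of $\widetilde F^k$ by $\Pi$ has quotient in $\widetilde F^{k-d}$ and remainder in $\widetilde F^k$.

In our case the remainder is the constant $b_m$, which therefore lies in $F^{md}(G)$. The quotient $\sum_{i<m}b_i\Pi^{m-1-i}$ lies in $\widetilde F^{(m-1)d}(G)$, and we finish by induction on $m$.
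\end{proof}

\subsection{The filtration of a norm}

\begin{prop} \label{p:norm}
If $\nu$ is a degree on a finite $G$-set $X$, then $N_X(F^\nu(X))\subset F^{|\nu|}(G)$.
\end{prop}

\begin{proof}
By induction on $|G|$, we may assume the result for all proper subgroups of $G$ and all finite sets on which they act. Since $N_X$ is a product over orbits, we may take $X=G/H$ and $\nu=n$ constant. Put $d=|X|$ and $N=N_X$. There is nothing to prove unless $d\geq2$ and $n\geq1$.

\emph{Sums.} Let $a,b\in F^n(H)$ and expand $N(a+b)$ by \eqref{e:distributive}. Since $X$ is transitive, the only invariant functions $X\to\{1,2\}$ are the two constant ones. They contribute $N(a)$ and $N(b)$. Every other term is induced from a proper subgroup, and lies in $F^{nd}(G)$ by the inductive hypothesis. Thus
\[
 N\colon F^n(H)\to R(G)/F^{nd}(G)
\]
is additive, and it is enough to show that it kills a spanning set.

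\emph{Transfers.} Let $L$ be a proper subgroup of $H$ and let $c\in\Gamma^n(L)$. The projection $G/L\to G/H$ has no invariant section. So every term in the expansion of $N(\Ind_L^Hc)$ is covered by the inductive hypothesis, and $N(\Ind_L^Hc)\in F^{nd}(G)$.

\emph{Chern classes.} It remains to treat the monomials spanning $\Gamma^n(H)$. As $N$ is multiplicative, it is enough to prove that $N(a_i)\in F^{id}(G)$, where $a_i=(-1)^iC_i(V)$ for a representation $V$ of $H$.

Let $m=\dim V$, and expand the norm of $Q_V=\sum_ia_iu^{m-i}$ by \eqref{e:distributive}. The term belonging to a function $\varphi\colon X\to\{0,\ldots,m\}$ is
\begin{equation} \label{e:term}
 \Ind_{G_\varphi}^G\Big(N_X(a_\varphi)\prod_{O\in X/G_\varphi}Q_{\bK[O]}^{\,m-\varphi(O)}\Big).
\end{equation}
Here $a_\varphi$ is the element for the group $G_\varphi$ which agrees with $a_i$ on $\varphi^{-1}(i)$, and we have used Lemma \ref{l:charpoly} to compute the norms of $u$.

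If $\varphi$ is not constant then $G_\varphi\neq G$. Since $a_\varphi\in F^\varphi(X)$, the inductive hypothesis gives $N_X(a_\varphi)\in F^{|\varphi|}(G_\varphi)$. The product in \eqref{e:term} lies in $\widetilde F^{md-|\varphi|}(G_\varphi)$, so the whole term lies in $\widetilde F^{md}(G)$. The sum of all the terms is $Q_{\Ind V}$, which also lies in $\widetilde F^{md}(G)$. What is left is the contribution of the constant functions:
\[
 \sum_{i=0}^mN(a_i)\,Q_{\bK[X]}^{\,m-i}\in\widetilde F^{md}(G).
\]
Lemma \ref{l:division} with $\Pi=Q_{\bK[X]}$ now gives $N(a_i)\in F^{id}(G)$.
\end{proof}

\subsection{Passing to the graded ring}
We are ready for Theorem \ref{t:norm}, in the following more precise form.

\begin{theorem} \label{t:norm_restated}
The rings $\cB(X)$ form a sub-Tambara functor of $R[s^{\pm1}]$, and its structure maps descend to $\cR^*(X)=\cB(X)/s^{-1}\cB(X)$. For $H\leq G$ of index $d$ and $a\in F^n(H)$, the resulting norm sends the class of $a$ in $\cR^n(H)$ to the class of $N_{G/H}(a)$ in $\cR^{nd}(G)$.
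\end{theorem}

\begin{proof}
Restrictions and transfers preserve $\cB$ and are $\bZ[s^{-1}]$-linear, so they descend. For norms it is enough to consider the maps $N_X$.

Let $a=\sum_na_ns^n\in\cB(X)$. By \eqref{e:distributive}, $N_X(a)$ is a finite sum of terms
\[
 \Ind_{G_\varphi}^G\big(N_X(a_\varphi)\big)\,s^{|\varphi|}
\]
for functions $\varphi\colon X\to\bZ$. Each lies in $\cB(G/G)$ by Proposition \ref{p:norm}. So norms preserve $\cB$.

Now let $b\in\cB(X)$ and expand $N_X(a+s^{-1}b)$. A term in which the second summand is chosen at exactly $k$ points of $X$ lies in $s^{-k}\cB(G/G)$, and the only term with $k=0$ is $N_X(a)$. So norms descend. The axioms of a Tambara functor are identities between composites of structure maps, and they pass from $\cB$ to its quotient. The last statement follows from $N_{G/H}(as^n)=N_{G/H}(a)s^{nd}$.
\end{proof}

\begin{example}
Setting $s=1$ in Lemma \ref{l:charpoly} shows that the norm of the top Chern class $c_m(V)$ is the top Chern class $c_{md}(\Ind_H^GV)$, just as in cohomology.
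\end{example}

\begin{remark}
If induction between subgroups of $G$ preserves the $\gamma$-filtration, then $R^*=\cR^*$ on these subgroups. So $R^*$ is a Tambara functor whenever induction makes it a Mackey functor. For abelian $G$ and $\bK=\bC$ this recovers Chetard's theorem.
\end{remark}

\section{Semi-extraspecial groups} \label{s:groups}
From now on $\bK=\bC$, the prime $p$ is odd, and $\zeta$ is a primitive $p$th root of unity. We compute the saturated filtration in low degrees for one family of $p$-groups, and then draw two conclusions.

\subsection{The groups and their characters}
Let $V$ and $Z$ be nonzero finite dimensional $\bF_p$-vector spaces with $\dim V=2m$, and put $q=p^m$. Call an alternating map $\omega\colon V\times V\to Z$ \emph{nonsingular} if its composite with every nonzero linear functional on $Z$ is nondegenerate. A \emph{Lagrangian} is an $m$-dimensional subspace of $V$ on which $\omega$ vanishes.

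For nonsingular $\omega$, let $G=G_\omega$ be the set $V\times Z$ with product
\[
 (v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12\omega(v,v')\big).
\]
This is a semi-extraspecial group of exponent $p$, and $(v,z)^k=(kv,kz)$. For $v\neq0$ the map $\omega(v,-)$ is onto. So the conjugacy classes are the points of $Z$ and the cosets $\{v\}\times Z$ with $v\neq0$.

For each nontrivial character $\lambda$ of $Z$, the extraspecial quotient $G/\ker\lambda$ provides an irreducible character $\rho_\lambda$. It equals $q\lambda$ on $Z$ and vanishes off $Z$. Summing squares of degrees shows that these and the linear characters of $V$ are all the irreducible characters.

Thus the classes, characters and power maps, viewed on the set $V\times Z$, do not depend on $\omega$. Nonisomorphic groups with the same character table and power maps are called \emph{Brauer pairs}. The first were found by Dade \cite{Da64}, and it is known that groups of the present kind provide examples \cite{Ne08}.

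\subsection{Restriction to the center}
Let $M$ be the span of the elements $\rho_\lambda-q$, so that $I(G)=I(V)\oplus M$. Define
\[
 \pi\colon I(G)\to I(Z),\qquad \pi(a)=\frac1q\,a|_Z.
\]
This map kills $I(V)$ and sends $\rho_\lambda-q$ to $\lambda-1$, so it restricts to an isomorphism $M\to I(Z)$. For $n\geq1$ put
\[
 J^n=J^n(\omega)=\pi(F^n(G)),\qquad J_\Gamma^n=\pi(\Gamma^n(G)).
\]
The order of $G$ kills $R^k(G)$ for $k\geq1$ \cite[Proposition 2.6]{Ch1}. Hence $\Gamma^n(G)$ and $F^n(G)$ have finite $p$-power index in $I(G)$, and $J^n_\Gamma$ and $J^n$ have finite $p$-power index in $I(Z)$.

If $C$ has order $p$, evaluation at a generator identifies $F^n(C)=I(C)^n$ with the ideal $(\zeta-1)^n$ of $\bZ[\zeta]$, for $n\geq1$. We need the following well known extension of this fact; compare the computation of $R^*(V)$ in \cite{Ch1}.

\begin{lemma} \label{l:elementary}
An element $b\in I(V)$ lies in $I(V)^n$ if and only if all of its values are divisible by $(\zeta-1)^n$.
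\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, choose a basis $\chi_j$ of the character group and put $x_j=\chi_j-1$. The relation $(1+x_j)^p=1$ gives $px_j\equiv-x_j^p$ modulo $I(V)^{p+1}$. So in positive degrees the graded ring of the $I(V)$-adic filtration is a quotient of
\[
 \bF_p[x_1,\ldots,x_{2m}]/(x_j^px_l-x_jx_l^p).
\]
These relations generate the homogeneous ideal of the $\bF_p$-points of projective space. Hence a nonzero class in $I(V)^k/I(V)^{k+1}$ is represented by a form of degree $k$ which is nonzero at some $v\in V$. The value at $v$ of a virtual character in this class is then not divisible by $(\zeta-1)^{k+1}$.
\end{proof}

\begin{lemma} \label{l:split}
Let $1\leq n\leq m(p-1)$ and $a\in I(G)$. Then $a\in F^n(G)$ if and only if
\begin{enumerate}
 \item the values of $a$ off $Z$ are divisible by $(\zeta-1)^n$, and
 \item $\pi(a)\in J^n$.
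\end{enumerate}
The same holds for $\Gamma^n(G)$ with $J_\Gamma^n$ in place of $J^n$. Moreover,
\[
 I(G)/F^n(G)\cong I(V)/I(V)^n\oplus I(Z)/J^n.
\]
\end{lemma}

\begin{proof}
Write $a=b+c$ with $b\in I(V)$ and $c\in M$. The values of $c$ off $Z$ are multiples of $q$, and hence of $(\zeta-1)^n$. By Lemma \ref{l:elementary}, condition (1) is therefore equivalent to $b\in I(V)^n$.

If $a\in F^n(G)$, then (1) follows by restricting to subgroups of order $p$. So $b\in I(V)^n\subset\Gamma^n(G)$, and $c\in F^n(G)$. This proves that
\[
 F^n(G)=I(V)^n\oplus(M\cap F^n(G)),
\]
and $\pi$ carries the second summand isomorphically onto $J^n$. The statements about $F^n$ follow, and the argument for $\Gamma^n$ is identical.
\end{proof}

\begin{lemma} \label{l:generators}
The group $J^n$ is spanned by the elements
\begin{equation} \label{e:generator}
 \frac{[G:H]}{q}\prod_{j=1}^k\binom{d_j}{i_j}(\lambda_j-1)^{i_j}.
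\end{equation}
Here $Z\leq H\leq G$, the number $d_j$ is the dimension of an irreducible representation $\sigma_j$ of $H$ on which $Z$ acts by a nontrivial character $\lambda_j$, and $1\leq i_j\leq d_j$ with $\sum_ji_j\geq n$. Each $d_j$ is a power of $p$ with $d_j\leq q$, and $q$ divides $[G:H]d_j$.
\end{lemma}

\begin{proof}
For any subgroup $H$ we have $HZ=H\times Z'$ for some $Z'\leq Z$. If $a\in\Gamma^n(H)$, the projection formula gives
\[
 \Ind_H^{HZ}(a)=\Ind_H^{HZ}(1)\cdot\Inf(a)\in\Gamma^n(HZ).
\]
So in Definition \ref{d:saturated} we may assume $Z\leq H$. As $Z$ is central, we then have $(\Ind_H^Ga)|_Z=[G:H]\,a|_Z$. If $\sigma$ has dimension $d$ and $Z$ acts on it by $\lambda$, then
\[
 C_i(\sigma)|_Z=\binom di(\lambda-1)^i.
\]
For $i\geq1$ this vanishes when $\lambda$ is trivial. This gives the generators. The last sentence holds because $\sigma_j$ is a constituent of $\rho_{\lambda_j}|_H$ and $\Ind_H^G\sigma_j$ is a sum of copies of $\rho_{\lambda_j}$.
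\end{proof}

We call $\sum_ji_j$ the weight of \eqref{e:generator}. To study these generators $p$-locally, put
\[
 e_i(\lambda)=\frac{(\lambda-1)^i}{i},\qquad w(i)=i-(p-1)\ord_p(i)
\]
for $i\geq1$. Sending $\lambda$ to $\zeta$ identifies the augmentation ideal of $\bZ_{(p)}[\langle\lambda\rangle]$ with the maximal ideal of $\bZ_{(p)}[\zeta]$. The image of $e_i(\lambda)$ has $(\zeta-1)$-adic valuation $w(i)$. We have $w(i)\geq1$ for all $i$, so $e_i(\lambda)\in I(Z)_{(p)}$. We have $w(i)\geq p$ for $i>p$, so $e_i(\lambda)\in pI(Z)_{(p)}$ for $i>p$. Finally,
\begin{equation} \label{e:binomial}
 \binom di(\lambda-1)^i=d\binom{d-1}{i-1}e_i(\lambda).
\end{equation}

\subsection{Brauer pairs}
In this subsection $\dim Z=3$. We will see that $J^{2p-1}$ detects the existence of a Lagrangian.

\begin{lemma} \label{l:lagrangian}
Let $\omega_0,\omega_1\colon V\times V\to Z$ be nonsingular, and suppose that $\omega_0$ has a Lagrangian.
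\begin{enumerate}
 \item For all $n\geq1$, the group $J^n(\omega_0)$ contains both $I(Z)^n$ and $J^n(\omega_1)$.
 \item If $\omega_1$ has no Lagrangian, then $J^{2p-1}(\omega_1)\neq J^{2p-1}(\omega_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a Lagrangian for $\omega_0$. Then $A=L\times Z$ is an abelian subgroup of index $q$ in $G_{\omega_0}$, and we extend characters of $Z$ to $A$ trivially on $L$. Induction from $A$ shows that $I(Z)^n\subset J^n(\omega_0)$.

Consider a generator \eqref{e:generator} of $J^n(\omega_1)$, and let $d=\min_jd_j$. Choose $A\leq H'\leq G_{\omega_0}$ with $[H':A]=d$, and let $\sigma_j'$ be the sum of $d_j/d$ copies of $\Ind_A^{H'}\lambda_j$. Since $H'$ has index $q/d$,
\[
 \pi\Big(\Ind_{H'}^{G_{\omega_0}}\prod_jC_{i_j}(\sigma_j')\Big)=\frac1d\prod_j\binom{d_j}{i_j}(\lambda_j-1)^{i_j}.
\]
Our generator is this element of $J^n(\omega_0)$ times the integer $[G_{\omega_1}:H]d/q$. This proves (1).

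For (2), note that $R(Z)\otimes\bF_p\cong\bF_p[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p)$, in which $x_1^{p-1}x_2^{p-1}x_3\neq0$. So $J^{2p-1}(\omega_0)\not\subset pR(Z)$ by (1). We claim that $J^{2p-1}(\omega_1)\subset pR(Z)$.

Suppose a generator \eqref{e:generator} for $G=G_{\omega_1}$ has weight at least $2p-1$ and is not divisible by $p$. By \eqref{e:binomial} it is an integer multiple of
\[
 \frac{[G:H]\,d_1\cdots d_k}{q}\prod_je_{i_j}(\lambda_j).
\]
If $k=1$ this is divisible by $p$, since $i_1>p$. So $k\geq2$. The coefficient is a power of $p$, and it is divisible by $\prod_{l\neq j}d_l$ for every $j$. As it is prime to $p$, all $d_j=1$ and $[G:H]=q$.

Now $U=H/Z$ has dimension $m$. Each $\lambda_j$ extends to a linear character of $H$, so it is trivial on $[H,H]$. This subgroup is spanned by $\omega_1(U,U)$, and it is nonzero because $U$ is not a Lagrangian. So the $\lambda_j$ generate a group $\Lambda$ of rank at most two. But our generator is a product of at least $2p-1$ elements $\lambda_j-1$, and the $(2p-1)$st power of the augmentation ideal of $\bF_p[\Lambda]$ is zero. This contradiction proves the claim.
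\end{proof}

Alternating maps without large isotropic subspaces can be found by a counting argument of Ol'shanskii \cite{Ol78}. We need to check that there is room to impose nonsingularity as well.

\begin{lemma} \label{l:count}
If $3$ divides $m$ and $m\geq2(p^2+p+1)+4$, then there are nonsingular maps $V\times V\to Z$ both with and without a Lagrangian.
\end{lemma}

\begin{proof}
Identify $Z$ with $\bF_{p^3}$ and $V$ with $\bF_{p^3}^{2m/3}$. The standard symplectic form over $\bF_{p^3}$ is nonsingular and has a Lagrangian.

Choose a nonzero vector $\ell$ on each line in the dual of $Z$. Then $\omega$ is nonsingular exactly when the product of the Pfaffians of the forms $\ell\circ\omega$ is nonzero. This product is a polynomial in $\omega$ of degree $D=m(p^2+p+1)$, and we have just seen that it is not the zero function. Reduce it so that all exponents are less than $p$, and pick a monomial of top degree. This monomial involves at most $D$ variables, and it survives any assignment of values to the other variables. So at least a fraction $p^{-D}$ of all alternating maps are nonsingular.

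On the other hand, $V$ has fewer than $2p^{m^2}$ subspaces of dimension $m$. Each is a Lagrangian for a fraction $p^{-3m(m-1)/2}$ of all alternating maps. So the fraction having a Lagrangian is less than $2p^{-m(m-3)/2}$. Our hypothesis gives $m(m-3)/2\geq D+1$, so this is less than $p^{-D}$.
\end{proof}

Theorem \ref{t:Brauer} now follows, in the following form.

\begin{theorem} \label{t:Brauer_restated}
Let $m$ be as in Lemma \ref{l:count}. There are groups $G_0$ and $G_1$ of order $p^{2m+3}$, with the same character table and power maps, such that
\[
 \prod_{n=1}^{2p-2}|\cR^n(G_0)|<\prod_{n=1}^{2p-2}|\cR^n(G_1)|.
\]
\end{theorem}

\begin{proof}
Take $G_0=G_{\omega_0}$ and $G_1=G_{\omega_1}$, where both maps are nonsingular, $\omega_0$ has a Lagrangian and $\omega_1$ does not. The two products are the orders of the finite groups $I(G_j)/F^{2p-1}(G_j)$. Since $2p-1\leq m(p-1)$, Lemma \ref{l:split} shows that these orders are
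\[
 |I(V)/I(V)^{2p-1}|\cdot|I(Z)/J^{2p-1}(\omega_j)|.
\]
By Lemma \ref{l:lagrangian}, $J^{2p-1}(\omega_1)$ is a proper subgroup of $J^{2p-1}(\omega_0)$.
\end{proof}

\subsection{Steenrod operations}
In this subsection $\dim Z=1$, so $G$ is extraspecial. Fix a nontrivial character $\lambda$ of $Z$ and put $\rho=\rho_\lambda$. Sending $\lambda$ to $\zeta$ identifies $I(Z)\otimes\bZ_p$ with the maximal ideal $\mathfrak m$ of $\bZ_p[\zeta]$. We normalize the valuation by $\val(\zeta-1)=1$. Since $J^n$ and $J^n_\Gamma$ have $p$-power index, we lose nothing by replacing them with their closures in $\mathfrak m$, and we do so.

\begin{lemma} \label{l:valuation}
A generator \eqref{e:generator} of weight $n$ has valuation at least $w(n)$. For $1\leq n\leq q$, the element $\pi(C_n(\rho))$ has valuation exactly $w(n)$.
\end{lemma}

\begin{proof}
Choose $j$ with $\ord_p(i_j)\leq\ord_p(n)$. Since $q$ divides $[G:H]d_j$, formula \eqref{e:binomial} shows that $[G:H]/q$ times the $j$th factor has valuation at least $w(i_j)$. The $l$th factor has valuation at least $i_l$ for each $l\neq j$. The total is at least $n-(p-1)\ord_p(i_j)\geq w(n)$.

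For the second claim, $\pi(C_n(\rho))=\binom{q-1}{n-1}e_n(\lambda)$, and this binomial coefficient is prime to $p$.
\end{proof}

For $k$ prime to $p$, the Adams operation $\psi^k$ acts on characters of subgroups of $G$ by Galois conjugation. So it commutes with induction and with $\pi$, and we get an action of $\bF_p^\times$. Write $\bZ_p[\zeta]=\bZ_p[\varpi]$ with $\varpi^{p-1}=-p$. Then
\[
 \mathfrak m=\bigoplus_{r=1}^{p-1}\bZ_p\varpi^r,
\]
and $\bF_p^\times$ acts on the $r$th summand by the $r$th power of the Teichm\"uller character. Let $\varepsilon\in\bZ_p[\bF_p^\times]$ be the idempotent projecting onto $\bZ_p\varpi$.

\begin{lemma} \label{l:idempotent}
We have $\val(\varepsilon x)\geq\val(x)$, with equality if $\val(x)\equiv1\pmod{p-1}$. The operator $\varepsilon$ preserves $J^n$ and $J_\Gamma^n$. On $J^n/J^{n+1}$ and on $J_\Gamma^n/J_\Gamma^{n+1}$ it is the identity if $n\equiv1\pmod{p-1}$, and it is zero otherwise.
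\end{lemma}

\begin{proof}
The first claim holds because nonzero elements of different summands have different valuations modulo $p-1$.

The operation $\psi^k$ preserves $\Gamma^n$ and acts on $\Gamma^n/\Gamma^{n+1}$ as multiplication by $k^n$ \cite{AT69}. Applying induction and $\pi$, we get the same statements for $J^n$ and $J^n_\Gamma$. The two quotients are finite $p$-groups, and $\psi^k$ does not change if we replace $k$ by $k^{p^j}$. Taking $j$ large, we see that $\bF_p^\times$ acts on them by the $n$th power of the Teichm\"uller character.
\end{proof}

We finish with the proof of Theorem \ref{t:Steenrod}, which we state again with the group specified.

\begin{theorem} \label{t:Steenrod_restated}
Let $i=p^2-2p+2$, let $G$ be extraspecial of order $p^{2m+1}$ and exponent $p$, and let $\rho$ be a faithful irreducible representation. If $m$ is sufficiently large, then $c_i(\rho)=0$ in $R^*(G)$ and $W_{i,p}(c_1(\rho),c_2(\rho),\ldots)\neq0$ in $\cR^*(G)\otimes\bF_p$.
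\end{theorem}

\begin{proof}
The polynomial $W_{i,p}$ has weight
\[
 h=i+p(p-1)=2p^2-3p+2.
\]
Both $i$ and $h$ are congruent to $1$ modulo $p-1$ and to $2$ modulo $p$. In particular $w(i)=i$ and $w(h)=h$.

On a noncentral subgroup of order $p$, the representation $\rho$ is $q/p$ copies of the regular representation. So its total Chern class there is a $(q/p)$th power. It follows that the values of $C_j(\rho)$ off $Z$, for $1\leq j\leq h$, are $\bZ[\zeta]$-linear combinations of the numbers $\binom{q/p}{l}$ with $1\leq l\leq h$. Choose $m$ so large that these numbers are divisible by $(\zeta-1)^{h+1}$, that $m(p-1)\geq h+1$, and that $q\geq h$. Note that $h\geq p^2$.

We first show that $c_i(\rho)=0$. Put $x=\pi(C_i(\rho))$ and $y=\pi(C_{p^2}(\rho))$. Since $w(p^2)=i$, both have valuation $i$ by Lemma \ref{l:valuation}. By Lemma \ref{l:idempotent}, $\varepsilon x$ and $\varepsilon y$ are elements of $\bZ_p\varpi$ with the same valuation, so
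\[
 \varepsilon x\in\bZ_p\,\varepsilon y\subset J_\Gamma^{p^2}\subset J_\Gamma^{i+1}.
\]
The same lemma gives $x-\varepsilon x\in J_\Gamma^{i+1}$. Hence $x\in J_\Gamma^{i+1}$, and $C_i(\rho)\in\Gamma^{i+1}(G)$ by Lemma \ref{l:split}.

Next we show that every element of $\varepsilon J^{h+1}$ has valuation greater than $h$. By Lemma \ref{l:idempotent}, $\varepsilon J^n=\varepsilon J^{n+1}$ unless $n\equiv1\pmod{p-1}$. In that case $\varepsilon J^n$ is spanned by $\varepsilon J^{n+1}$ and the images of the generators of weight $n$. Since $w(n)\to\infty$, Lemma \ref{l:valuation} reduces us to checking that $w(n)>h$ for $n=h+t(p-1)$ with $t\geq1$. This says that $t>\ord_p(n)$, and there are three cases.
\begin{itemize}
 \item If $t\not\equiv2\pmod p$, then $\ord_p(n)=0$.
 \item If $t=2$, then $n=2p^2-p$ and $\ord_p(n)=1$.
 \item If $t\geq p+2$, then $n\leq3pt<p^t$.
\end{itemize}
As $w(h)=h$, it also follows that every element of $\varepsilon J^h$ has valuation at least $h$. So every element of $\varepsilon(J^{h+1}+pJ^h)$ has valuation greater than $h$. By Lemma \ref{l:idempotent}, no element of $J^{h+1}+pJ^h$ has valuation exactly $h$.

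Finally, let $a=W_{i,p}(C_1(\rho),C_2(\rho),\ldots)\in\Gamma^h(G)$. By Waring's formula, the coefficient of $c_h$ in $W_{i,p}$ is
\[
 \pm\frac{h\,(i-1)!}{p!\,(i-p)!}=\pm\frac{h}{i-p}\binom{i-1}{p}\equiv\pm(p-2)\pmod p,
\]
which is a $p$-adic unit. The image under $\pi$ of a product of two or more of the $C_j(\rho)$ is divisible by $q$, by \eqref{e:binomial}. So it has valuation greater than $h$. By Lemma \ref{l:valuation} we conclude that $\val(\pi(a))=h$. Therefore $a\notin F^{h+1}(G)+pF^h(G)$.
\end{proof}

\end{document}
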